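\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cc}{\mathfrak{c}}
\newcommand{\ca}[1]{\mathcal{#1}}
\newcommand{\se}{\subseteq}
\newcommand{\sm}{\setminus}
\newcommand{\ov}[1]{\overline{#1}}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\covM}{\operatorname{cov}(\mathcal{M})}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\Fn}{\operatorname{Fn}}

\title{Partitions of compact spaces: the number of $G_\delta$ pieces is at most the continuum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
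We prove in ZFC that no compact space can be partitioned into more than $\cc=2^{\aleph_0}$ sets of type $G_\delta$. This settles the partition form of Arhangel'skii's problem on $G_\delta$ covers, and answers a question of Spadaro and Szeptycki \cite{SS}, who asked whether ZFC provides any bound at all. The pieces need not be closed, and no separation axiom is used. More generally, we show that if $\lambda^\kappa=\lambda$, then a cover of a compact space by $G_\kappa$ sets in which each point belongs to at most $\lambda$ members has a subcover of size at most $\lambda$. We then study the exact sizes of $G_\delta$ partitions of compact Hausdorff spaces. Every nonzero cardinal up to $\aleph_1$ occurs, and so does $\cc$. We show that no other cardinal occurs in the Cohen model, however large $\cc$ is. As an application, we show that under the Continuum Hypothesis every meta-Lindel\"of box product of countably many compact Hausdorff spaces is paracompact. Lastly, we extend the bound $\cc$ to regular Lindel\"of spaces of pointwise countable type.
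\end{abstract}

\tableofcontents

\section{Introduction}

This paper is about the number of pieces into which a compact space can be cut, when each piece is an intersection of countably many open sets. By Arhangel'skii's theorem \cite{Arh}, a compact Hausdorff space whose points are $G_\delta$ sets has at most $\cc$ points. Gryzlov \cite{Gry} proved the same for compact $T_1$ spaces. Both theorems concern the partition of a space into singletons, and Arhangel'skii also obtained the bound $\cc$ for partitions of compact Hausdorff spaces into \emph{closed} $G_\delta$ sets. In the 1970s he asked whether every $G_\delta$ cover of a compact Hausdorff space has a subfamily of size at most $\cc$ which covers the space, or whose union at least meets every nonempty $G_\delta$ set. A positive answer would have bounded all $G_\delta$ partitions by $\cc$. However, Spadaro and Szeptycki \cite{SS} refuted even the weaker statement, and Usuba \cite{Usu} showed that the best bound for arbitrary covers is the least $\omega_1$-strongly compact cardinal. The case of partitions was left open. A $G_\delta$ partition of a compact space is smaller than every measurable cardinal (this follows, for instance, from the results on extent in \cite{Usu}), and we know of no better earlier bound. In \cite{SS}\footnote{See Question 4 in the version arXiv:1605.05630.} it is asked whether there is, in ZFC, any cardinal bounding the sizes of these partitions. We show that $\cc$ is such a bound.

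\medskip

In Section \ref{s:cover} we prove a covering theorem (Theorem \ref{t:main}), of which the bound on partitions is a special case (Corollary \ref{c:partition}). The proof is short. It adapts Gryzlov's argument with maximal filters of closed sets, in the language of elementary submodels (see \cite{Dow}). The pieces may be large and need not be closed, so we do not try to show that the pieces belonging to a submodel have compact union. Instead we attach to each point $z$ an auxiliary point $x$ in the closure of the submodel. The piece containing $x$ turns out to belong to the submodel, and then to contain $z$, because it is saturated\footnote{A set is \emph{saturated} if it is an intersection of open sets.} in a way that the submodel can see. We also give examples showing that the hypotheses on the cover are sharp.

\medskip

In Section \ref{s:sizes} we ask which cardinals are the size of a $G_\delta$ partition of a compact Hausdorff space. The nonzero cardinals up to $\aleph_1$ are, and so is $\cc$. We prove that after adding Cohen reals to a model of the Continuum Hypothesis there are no others (Theorem \ref{t:cohen}). For Borel partitions of the real line, a gap of this kind was found by Miller \cite{Mil}. For a general compact space the pieces are not coded by reals, and the main step is a Baire category argument about cluster points of generic sequences.

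\medskip

In Section \ref{s:special} we give applications and an extension. Under the Continuum Hypothesis we characterize the $G_\delta$ covers that are refined by a $G_\delta$ partition, and we add the meta-Lindel\"of property to Kunen's characterization \cite{KunBox} of paracompact box products. We also prove the bound $\cc$ for a class of Lindel\"of spaces.

\section{Background}

\subsection{Saturated sets and covers}

No separation axiom is assumed unless it is mentioned. In particular, compact spaces need not be Hausdorff. The letters $\kappa$, $\lambda$ and $\mu$ denote infinite cardinals. A \emph{$G_\kappa$ set} is an intersection of at most $\kappa$ open sets, and a set is \emph{$G_\kappa$-open} if it is a union of $G_\kappa$ sets. For $\kappa=\aleph_0$ we write $G_\delta$. A set $S$ is saturated exactly when it includes, for each $x\in S$, the intersection of all the neighborhoods of $x$. Hence saturated sets are closed under arbitrary unions and intersections.

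The members of a partition are nonempty, and we call them \emph{pieces}. A \emph{$G_\delta$ partition} is a partition into $G_\delta$ sets. A family $(V_i)_{i\in I}$ has \emph{order at most $\lambda$} if $|\{i\in I:x\in V_i\}|\leq\lambda$ for every point $x$. It is \emph{point-countable} if it has order at most $\aleph_0$. A space is \emph{meta-Lindel\"of} if every open cover has a point-countable open refinement. The \emph{Lindel\"of degree} of a space is the least $\lambda$ such that every open cover has a subcover of size at most $\lambda$. A \emph{cluster point} of a sequence $(y_n)_{n<\omega}$ is a point each of whose neighborhoods contains $y_n$ for infinitely many $n$.

\subsection{Elementary submodels}

By a \emph{submodel} we mean an elementary submodel $M$ of $H(\theta)$, for a sufficiently large regular cardinal $\theta$. When we say that $M$ contains a space, we mean that both the set and its topology are elements of $M$. We use the following standard facts, for which see \cite{Dow}.

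\begin{lemma}\label{l:submodels}
\leavevmode
\begin{enumerate}
\item If $M$ is a submodel with $\lambda\cup\{\lambda\}\se M$, then every $A\in M$ with $|A|\leq\lambda$ is a subset of $M$. In particular, countable elements of any submodel are subsets of it.
\item If $\lambda^\kappa=\lambda$, then any finitely many given sets belong to a submodel $M$ such that $|M|=\lambda$, $\lambda\cup\{\lambda\}\se M$, and every subset of $M$ of size at most $\kappa$ is an element of $M$.
\end{enumerate}
\end{lemma}

A submodel with the last property in (2) is called \emph{$\kappa$-closed}.

\subsection{Category and Cohen reals}

We write $\covM$ for the least number of meager sets covering $2^\omega$, and CH for the Continuum Hypothesis. The forcing $\Fn(\mu,2)$ consists of the finite partial functions from $\mu$ to $2$. The facts below are standard; see \cite{KunBook} and \cite{BJ}, and Chapter III of \cite{ShBook} for item (3).

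\begin{proposition}\label{p:cohenfacts}
Suppose that $\mu^{\aleph_0}=\mu$ in $V$, and let $\Gamma$ be $\Fn(\mu,2)$-generic over $V$. For $E\se\mu$ in $V$, put $\Gamma_E=\Gamma\cap\Fn(E,2)$.
\begin{enumerate}
\item Cardinals are preserved, and $\covM=\cc=\mu$ in $V[\Gamma]$.
\item If $A\in V$, then every countable subset of $A$ in $V[\Gamma]$ is included in a countable subset of $A$ in $V$.
\item If $N\in V$ is an elementary submodel of $H(\theta)^V$ containing $\Fn(\mu,2)$, then the set $N[\Gamma]$ of values of names in $N$ is an elementary submodel of $H(\theta)^{V[\Gamma]}$.
\item Let $E\se\mu$ be in $V$, with $\mu\sm E$ infinite. Every $r\in\omega^\omega$ in $V[\Gamma]$ has the form $h(c)$, where $h:2^\omega\to\omega^\omega$ is a Borel map coded in $V[\Gamma_E]$, and $c\in2^\omega$ belongs to no meager Borel set coded in $V[\Gamma_E]$.
\end{enumerate}
\end{proposition}

\section{The covering theorem}\label{s:cover}

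We begin with two lemmas on the trace of a compact space on a submodel. Both come from the proof of Gryzlov's theorem \cite{Gry}. We state the first one for arbitrary submodels, as this will be needed in Section \ref{s:sizes}.

\begin{lemma}\label{l:auxiliary}
Let $X$ be a compact space, $M$ a submodel containing $X$, and $Y=X\cap M$. For every $z\in X$ there are a point $x\in\ov{Y}$ and a filter $\ca{F}$ of nonempty relatively closed subsets of $Y$ such that:
\begin{enumerate}
\item Every open set which belongs to $M$ and contains $x$ also contains $z$;
\item Every open set which contains $x$ includes a member of $\ca{F}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\ca{U}$ be the family of open sets $U\in M$ with $z\notin U$. It contains $\emptyset$ and is closed under finite unions. If $U\in\ca{U}$ then $X\sm U\neq\emptyset$, so $Y\sm U\neq\emptyset$ by elementarity. Therefore there is a maximal filter $\ca{F}$ of nonempty relatively closed subsets of $Y$ which contains $Y\sm U$ for every $U\in\ca{U}$. By compactness, choose
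\[
x\in\bigcap\{\ov{F}:F\in\ca{F}\},
\]
where closures are taken in $X$. Then $x\in\ov{Y}$. For $U\in\ca{U}$ we have $x\in\ov{Y\sm U}\se X\sm U$, which proves (1). If $W$ is any open set containing $x$, then $x\notin\ov{Y\sm W}$, and so $Y\sm W\notin\ca{F}$. By maximality some $F\in\ca{F}$ is disjoint from $Y\sm W$. This $F$ is included in $W$, which proves (2).
\end{proof}

\begin{lemma}\label{l:initial}
Let $X$ be a compact space, $M$ a $\kappa$-closed submodel containing $X$, and $Y=X\cap M$. If a family $(F_\xi)_{\xi<\kappa}$ of relatively closed subsets of $Y$ has the finite intersection property, then its intersection is nonempty.
\end{lemma}
\begin{proof}
For each nonempty finite $s\se\kappa$ choose $y_s\in\bigcap_{\xi\in s}F_\xi$. Since $M$ is $\kappa$-closed, $\kappa\se M$, and the function $s\mapsto y_s$ belongs to $M$. So does the sequence of closed sets
\[
C_\xi=\ov{\{y_s:\xi\in s\}}\qquad(\xi<\kappa).
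\]
These have the finite intersection property, so they have a common point. By elementarity they have a common point $y\in M$. For every $\xi$ we get $y\in\ov{F_\xi}\cap Y=F_\xi$.
\end{proof}

The theorem involves two families of sets. The bound on the order is imposed on the smaller sets, and the bound on the number of open sets on the larger ones. This will allow us to apply it to refinements.

\begin{theorem}\label{t:main}
Suppose that $\lambda^\kappa=\lambda$. Let $X$ be a compact space, let $(V_i)_{i\in I}$ be a cover of $X$, and let $V_i\se S_i\se X$ for each $i\in I$. Assume that:
\begin{enumerate}
\item Each $V_i$ is $G_\kappa$-open;
\item The family $(V_i)_{i\in I}$ has order at most $\lambda$;
\item Each $S_i$ is a $G_\lambda$ set.
\end{enumerate}
Then $X=\bigcup_{i\in J}S_i$ for some $J\se I$ with $|J|\leq\lambda$.
\end{theorem}
\begin{proof}
By Lemma \ref{l:submodels}, take a $\kappa$-closed submodel $M$ of size $\lambda$, with $\lambda\cup\{\lambda\}\se M$, which contains $X$ and the two indexed families. We show that $J=I\cap M$ works. Fix $z\in X$, and let $x$ and $\ca{F}$ be as in Lemma \ref{l:auxiliary}. Choose $i\in I$ with $x\in V_i$.

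We first show that $i\in M$. By (1), there are open sets $W_\xi$, for $\xi<\kappa$, with $x\in\bigcap_{\xi<\kappa}W_\xi\se V_i$. Each $W_\xi$ includes some $F_\xi\in\ca{F}$. By Lemma \ref{l:initial} there is a point
\[
y\in\bigcap_{\xi<\kappa}F_\xi\se V_i\cap M.
\]
The set $\{j\in I:y\in V_j\}$ belongs to $M$, and by (2) it has size at most $\lambda$. Hence it is a subset of $M$, and $i\in M$.

Now $S_i\in M$. By (3) and elementarity, there is a family $\ca{O}\in M$ of at most $\lambda$ open sets with $S_i=\bigcap\ca{O}$. Every member of $\ca{O}$ belongs to $M$, and contains $x$ because $x\in V_i\se S_i$. By the choice of $x$, every member of $\ca{O}$ contains $z$. Thus $z\in S_i$.
\end{proof}

\begin{corollary}\label{c:order}
Suppose that $\lambda^\kappa=\lambda$. Every cover of a compact space by $G_\kappa$ sets which has order at most $\lambda$ has a subcover of size at most $\lambda$.
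\end{corollary}
\begin{proof}
As $\kappa<\lambda$, we may apply Theorem \ref{t:main} with $S_i=V_i$.
\end{proof}

We can now answer the question of \cite{SS}.

\begin{corollary}\label{c:partition}
A partition of a compact space into $G_\kappa$ sets has at most $2^\kappa$ pieces. In particular, a $G_\delta$ partition of a compact space has at most $\cc$ pieces.
\end{corollary}
\begin{proof}
Apply Corollary \ref{c:order} with $\lambda=2^\kappa$, and note that a partition has no proper subcover.
\end{proof}

The bound is attained by the partition of the Cantor cube $2^\kappa$ into singletons. The bound $\cc$ also holds for pieces which are much more complicated than $G_\delta$ sets. Call a subset of a space \emph{countably saturated} if it is saturated for some coarser second countable topology. Countably many second countable topologies together generate a second countable topology. So the countably saturated sets include the open sets, and are closed under countable unions, countable intersections and the Souslin operation.

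\begin{corollary}
A partition of a compact space into countably saturated sets has at most $\cc$ pieces.
\end{corollary}
\begin{proof}
Let $S$ be saturated for a coarser topology with a countable base. For each $x\in S$, the intersection of the basic sets containing $x$ is included in $S$, so $S$ is $G_\delta$-open. The coarser topology has at most $\cc$ open sets, so $S$ is a $G_{\cc}$ set. Apply Theorem \ref{t:main} with $\kappa=\aleph_0$, $\lambda=\cc$ and $S_i=V_i$.
\end{proof}

\subsection{Sharpness of the hypotheses}

For a discrete space $D$ we regard $\beta D$ as the space of ultrafilters on $D$, and identify $D$ with the set of principal ultrafilters. The next lemma is the classical argument with an Ulam matrix; compare \cite{Myc}.

\begin{lemma}\label{l:ulam}
There are functions $f_\xi:\mu^+\to\mu$, for $\xi<\mu^+$, such that for every free ultrafilter $u$ on $\mu^+$ some $f_\xi$ is constant on no member of $u$.
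\end{lemma}
\begin{proof}
Choose an injection $e_\alpha:\alpha\to\mu$ for each $\alpha<\mu^+$. Put $f_\xi(\alpha)=e_{\xi+1}(\alpha)$ if $\alpha\leq\xi$, and $f_\xi(\alpha)=e_\alpha(\xi)$ if $\alpha>\xi$. If $u$ contains an initial segment $\xi+1$, then $f_\xi$ is as required, since it is injective on that segment and $u$ is free. Otherwise all members of $u$ are unbounded. Suppose that each $f_\xi$ is constant on some $A_\xi\in u$. Two distinct indices $\xi$ and $\eta$ give the same constant. For $\alpha\in A_\xi\cap A_\eta$ above both of them, we get $e_\alpha(\xi)=e_\alpha(\eta)$, a contradiction.
\end{proof}

\begin{example}
We show that none of the three conditions in Theorem \ref{t:main} can be omitted, taking $\kappa=\aleph_0$ and $\lambda=\cc$. The partition of $2^{\cc}$ into singletons satisfies (2) and (3), so (1) is needed.

Next, let $D=\cc^+$ be discrete, and regard the functions of Lemma \ref{l:ulam} as maps $f_\xi:D\to2^\omega$. For $t\in2^\omega$, let $Z_{\xi,t}$ be the set of those $u\in\beta D$ such that
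\[
f_\xi^{-1}(t)\notin u\quad\text{and}\quad\{\alpha:f_\xi(\alpha)\res n=t\res n\}\in u\text{ for all }n.
\]
These are $G_\delta$ sets disjoint from $D$. As $2^\omega$ is compact, the lemma shows that they cover $\beta D\sm D$. Together with the singletons of $D$ they form a $G_\delta$ cover of $\beta D$ of size $\cc^+$ which has no smaller subcover. So in (2) we cannot replace $\cc$ by $\cc^+$.

Finally, $\beta D\sm D$ is $G_\delta$-open, and it is a $G_{\cc^+}$ set. With the singletons of $D$ it forms a partition into $\cc^+$ pieces. So we cannot replace $\cc$ by $\cc^+$ in (3) either.
\end{example}

\section{The possible sizes of a partition}\label{s:sizes}

Call a nonzero cardinal \emph{realized} if it is the size of a $G_\delta$ partition of some compact Hausdorff space. By Corollary \ref{c:partition}, no cardinal above $\cc$ is realized. In this section we look at the cardinals up to $\cc$.

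\subsection{Sizes which always occur}

\begin{proposition}\label{p:realized}
Every nonzero cardinal up to $\aleph_1$ is realized, and so is $\cc$.
\end{proposition}
\begin{proof}
Finite discrete spaces, $\omega+1$ and $2^\omega$, partitioned into singletons, account for all cases except $\aleph_1$. Let $D=\omega_1$ be discrete, and take $f_\xi:D\to\omega$ as in Lemma \ref{l:ulam}. The sets
\[
Z_\xi=\{u\in\beta D:f_\xi^{-1}(n)\notin u\text{ for all }n\}\qquad(\xi<\omega_1)
\]
are closed $G_\delta$ sets whose union is $\beta D\sm D$. Each difference $Z_\xi\sm\bigcup_{\eta<\xi}Z_\eta$ is a $G_\delta$ set, as $\xi$ is countable. The nonempty differences and the singletons of $D$ form a partition of $\beta D$ into exactly $\aleph_1$ pieces.
\end{proof}

The real line behaves differently: by a theorem of Fremlin and Shelah \cite{FS}, it has a $G_\delta$ partition of size $\aleph_1$ only if $\covM=\aleph_1$.

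\subsection{Small covers and generic sequences}

Our aim is to show that, consistently, Proposition \ref{p:realized} lists all the realized cardinals, while $\cc$ is large. We will need submodels of size $\aleph_1$, and these cannot be $\aleph_0$-closed when CH fails. The next lemma isolates a weaker property that suffices.

\begin{lemma}\label{l:criterion}
Let $\ca{P}$ be a $G_\delta$ partition of a compact Hausdorff space $X$, and let $M$ be a submodel containing $X$ and $\ca{P}$. Suppose that every sequence of points of $X\cap M$, whether or not it belongs to $M$, has a cluster point in $\bigcup(\ca{P}\cap M)$. Then $\ca{P}\se M$.
\end{lemma}
\begin{proof}
Fix $z\in X$, and let $x\in\ov{X\cap M}$ be as in Lemma \ref{l:auxiliary}. Let $P$ be the piece containing $x$. By regularity, there is a decreasing sequence of open neighborhoods $W_n$ of $x$ with $\bigcap_n\ov{W_n}\se P$. Choose $y_n\in W_n\cap M$. All cluster points of $(y_n)_{n<\omega}$ lie in $P$, and one of them lies in a piece which belongs to $M$. As the pieces are disjoint, $P\in M$. Then $P$ is the intersection of countably many open sets belonging to $M$. They all contain $x$, hence $z$. So the piece containing $z$ is $P$, and it belongs to $M$.
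\end{proof}

We now show that the points of a compact Hausdorff space can be sorted into the members of a $G_\delta$ cover using few closed sets, whatever the weight of the space.

\begin{lemma}\label{l:shrink}
Let $\ca{G}$ be a $G_\delta$ cover of a compact Hausdorff space $X$, and write each $G\in\ca{G}$ as $\bigcap_nU_{G,n}$ with $U_{G,n}$ open. There is a family $\ca{B}$ of closed $G_\delta$ sets, with $|\ca{B}|\leq|\ca{G}|+\aleph_0$, such that the following holds. For every $x\in X$ there are $G\in\ca{G}$ and $B_0,B_1,\ldots\in\ca{B}$ with $x\in\inte B_n$ and $B_n\se U_{G,n}$ for all $n$.
\end{lemma}
\begin{proof}
For each finite cover $U_1,\ldots,U_k$ of $X$ by sets of the form $U_{G,n}$, use normality to choose closed $G_\delta$ sets $C_j\se U_j$ whose interiors cover $X$. Let $\ca{B}$ consist of all the sets chosen. Suppose that the conclusion fails at $x$. Then for every $G\in\ca{G}$ there is $n(G)$ such that no $B\in\ca{B}$ satisfies both $x\in\inte B$ and $B\se U_{G,n(G)}$. The sets $U_{G,n(G)}$ cover $X$, so finitely many of them do. One of the sets chosen for this finite cover has $x$ in its interior, a contradiction.
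\end{proof}

By a \emph{tree} we mean a nonempty set of finite sequences closed under initial segments. A \emph{branch} is an infinite sequence all of whose finite initial segments are in the tree. The proof of the next lemma follows Marczewski's proof that the Souslin operation preserves the Baire property (see Section 29 of \cite{Kec}).

\begin{lemma}\label{l:souslin}
Let $T$ be a tree with $|T|<\covM$, and let $A_s\se2^\omega$ be a Borel set for each $s\in T$. Say that a branch $b$ \emph{accepts} $c\in2^\omega$ if $c\in A_{b\res k}$ for all $k$. If every $c$ is accepted by a branch of $T$, then there is a countable subtree $T_0\se T$ such that comeagerly many $c$ are accepted by a branch of $T_0$.
\end{lemma}
\begin{proof}
Put $\kappa=|T|+\aleph_0$, and let $\ca{I}$ be the ideal of subsets of $2^\omega$ covered by $\kappa$ meager sets. It is closed under unions of $\kappa$ sets. Since $\kappa<\covM$, it contains no nonempty open set.

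For $s\in T$, let $R_s$ be the set of points accepted by a branch extending $s$, and let $s^+$ be the set of immediate successors of $s$ in $T$. Then
\[
R_\emptyset=2^\omega,\qquad R_s\se A_s,\qquad R_s=\bigcup_{t\in s^+}R_t.
\]
Let $N_s$ be the union of the basic open sets $W$ with $R_s\cap W\in\ca{I}$, and put $O_s=2^\omega\sm\ov{N_s}$. There are countably many basic open sets, and $\ov{N_s}\sm N_s$ is nowhere dense, so $R_s\sm O_s\in\ca{I}$. Moreover, $R_s\cap W\notin\ca{I}$ for every nonempty open $W\se O_s$. We make three observations.
\begin{enumerate}
\item We have $O_\emptyset=2^\omega$, because $\ca{I}$ contains no nonempty open set.
\item The set $O_s\sm A_s$ is meager. Otherwise, by the Baire property, there is a nonempty open $W\se O_s$ with $A_s\cap W$ meager, and then $R_s\cap W\in\ca{I}$.
\item The set $O_s\sm\bigcup_{t\in s^+}O_t$ is nowhere dense. Otherwise some nonempty open $W\se O_s$ misses $O_t$ for all $t\in s^+$, and then $R_s\cap W\se\bigcup_{t\in s^+}(R_t\sm O_t)\in\ca{I}$.
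\end{enumerate}
By second countability, choose for each $s$ a countable set $s^*\se s^+$ with $\bigcup_{t\in s^*}O_t=\bigcup_{t\in s^+}O_t$. Let $T_0$ be the smallest set which contains $\emptyset$ and includes $s^*$ whenever it contains $s$. This is a countable subtree. Suppose that $c$ lies outside the meager sets in (2) and (3), for all $s\in T_0$. By (1) and (3), we can recursively build a branch $b$ of $T_0$ with $c\in O_{b\res k}$ for all $k$. By (2), this branch accepts $c$.
\end{proof}

\begin{proposition}\label{p:generic}
Let $\ca{G}$ be a $G_\delta$ cover of a compact Hausdorff space $X$, with $|\ca{G}|<\covM$. Let $q:\omega\to X$ be any map, and let $h:2^\omega\to\omega^\omega$ be Borel. There is a countable $\ca{G}_0\se\ca{G}$ such that, for comeagerly many $c\in2^\omega$, the sequence $q\circ h(c)$ has a cluster point in $\bigcup\ca{G}_0$.
\end{proposition}
\begin{proof}
Take $U_{G,n}$ and $\ca{B}$ as in Lemma \ref{l:shrink}, and write $y^c=q\circ h(c)$. Let $T$ consist of the empty sequence and of all sequences
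\[
s=(G,B_0,\ldots,B_{k-1}),\qquad k\geq0,
\]
where $G\in\ca{G}$, $B_n\in\ca{B}$ and $B_n\se U_{G,n}$ for $n<k$. Then $|T|<\covM$. For such an $s$, let $A_s$ be the set of those $c$ for which $y^c(m)\in B_0\cap\cdots\cap B_{k-1}$ for infinitely many $m$. When $k=0$ or $s=\emptyset$, put $A_s=2^\omega$. Each $A_s$ is Borel, since the condition says that $h(c)(m)$ belongs to a fixed subset of $\omega$ for infinitely many $m$.

Given $c$, apply Lemma \ref{l:shrink} to a cluster point of $y^c$. The resulting sequence $(G,B_0,B_1,\ldots)$ is a branch accepting $c$. Conversely, suppose that a branch $(G,B_0,B_1,\ldots)$ accepts $c$. Choose $m_0<m_1<\cdots$ with $y^c(m_k)\in B_0\cap\cdots\cap B_k$. Any cluster point of this subsequence is a cluster point of $y^c$, and it lies in $\bigcap_nB_n\se G$. It now suffices to take $T_0$ from Lemma \ref{l:souslin}, and to let $\ca{G}_0$ be the set of first entries of its nonempty members.
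\end{proof}

\subsection{The Cohen model}

In this subsection $V$ satisfies CH, $\mu\geq\aleph_2$ satisfies $\mu^{\aleph_0}=\mu$ in $V$, and $\Gamma$ is $\Fn(\mu,2)$-generic over $V$. The submodels in the next lemma are a familiar tool in this model.

\begin{lemma}\label{l:cohenmodels}
In $V[\Gamma]$, any finitely many given sets belong to a submodel $M$ of size $\aleph_1$ with the following property. If $X\in M$ and $y:\omega\to X\cap M$, then $y=q\circ h(c)$ for some map $q:\omega\to X$ in $M$, some Borel map $h:2^\omega\to\omega^\omega$ in $M$, and some $c\in2^\omega$ which lies in no meager set belonging to $M$.
\end{lemma}
\begin{proof}
In $V$, use CH to choose an $\aleph_0$-closed $N\prec H(\theta)^V$ of size $\aleph_1$ containing $\Fn(\mu,2)$ and names for the given sets. Put $M=N[\Gamma]$ and $E=N\cap\mu$. By Proposition \ref{p:cohenfacts}, $M$ is a submodel of size $\aleph_1$. Note that $N\se M$ and $\Gamma\in M$.

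The models $M$ and $V[\Gamma_E]$ have the same reals. Indeed, a real in $M$ has a nice name in $N$. This name is countable, so it is a subset of $N$, and hence it is an $\Fn(E,2)$-name. Conversely, a nice $\Fn(E,2)$-name for a real is a countable subset of $N$ lying in $V$, so it belongs to $N$.

Now let $y:\omega\to X\cap M$. Choose a name in $N$ for each $y(n)$. By Proposition \ref{p:cohenfacts}(2), these names lie in a countable set of names $R\se N$ with $R\in V$. Then $R\in N$, and so the set $Q$ of those values of names in $R$ which belong to $X$ is an element of $M$. It is countable and includes the range of $y$. Take a surjection $q:\omega\to Q$ in $M$, and $r\in\omega^\omega$ with $y=q\circ r$. Write $r=h(c)$ as in Proposition \ref{p:cohenfacts}(4). A code for $h$ is a real of $V[\Gamma_E]$, so $h\in M$. Finally, a meager set belonging to $M$ is included in a meager Borel set with a code in $M$. This code is in $V[\Gamma_E]$, so the set does not contain $c$.
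\end{proof}

\begin{theorem}\label{t:cohen}
In $V[\Gamma]$, where $\cc=\mu$, a nonzero cardinal is the size of a $G_\delta$ partition of a compact Hausdorff space if and only if it is at most $\aleph_1$ or equal to $\cc$.
\end{theorem}
\begin{proof}
Work in $V[\Gamma]$. By Corollary \ref{c:partition} and Proposition \ref{p:realized}, it remains to show that a $G_\delta$ partition $\ca{P}$ of a compact Hausdorff space $X$ with $|\ca{P}|<\cc$ has at most $\aleph_1$ pieces. Note that $|\ca{P}|<\covM$. Take $M$ as in Lemma \ref{l:cohenmodels}, containing $X$ and $\ca{P}$. We verify the hypothesis of Lemma \ref{l:criterion}.

Let $y$ be a sequence of points of $X\cap M$, and write $y=q\circ h(c)$ as in Lemma \ref{l:cohenmodels}. By Proposition \ref{p:generic}, there are a countable $\ca{P}_0\se\ca{P}$ and a meager $Z\se2^\omega$ such that $q\circ h(d)$ has a cluster point in $\bigcup\ca{P}_0$ whenever $d\notin Z$. As $X$, $\ca{P}$, $q$ and $h$ belong to $M$, we may take $\ca{P}_0$ and $Z$ in $M$. Then $\ca{P}_0\se M$ and $c\notin Z$. So $y$ has a cluster point in $\bigcup(\ca{P}\cap M)$. Lemma \ref{l:criterion} gives $\ca{P}\se M$, and hence $|\ca{P}|\leq\aleph_1$.
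\end{proof}

\begin{remark}
The conclusion of Theorem \ref{t:cohen} is not provable in ZFC. In other models the Cantor set itself has partitions into closed sets whose sizes lie strictly between $\aleph_1$ and $\cc$; see \cite{BM} and \cite{Bri}.
\end{remark}

\section{Special topics}\label{s:special}

\subsection{Refinements and box products}

Under CH, the covering theorem identifies the $G_\delta$ covers for which Arhangel'skii's question about subcovers has a positive answer.

\begin{theorem}
Assume CH. For a $G_\delta$ cover $\ca{G}$ of a compact Hausdorff space, the following are equivalent.
\begin{enumerate}
\item It has a subcover of size at most $\cc$.
\item It is refined by a $G_\delta$ partition.
\item It is refined by a point-countable cover by $G_\delta$-open sets.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (1), and apply Lemma \ref{l:shrink} to a subcover of size at most $\aleph_1$. The sets $\bigcap_nB_n$ given by the lemma are closed $G_\delta$ sets which cover the space and refine $\ca{G}$. There are at most $\aleph_1^{\aleph_0}=\aleph_1$ of them, so we can list them as $Z_\xi$ for $\xi<\omega_1$, allowing repetitions. The nonempty sets $Z_\xi\sm\bigcup_{\eta<\xi}Z_\eta$ witness (2). Clearly (2) implies (3). If $(V_i)_{i\in I}$ witnesses (3), choose $S_i\in\ca{G}$ with $V_i\se S_i$. Theorem \ref{t:main} then gives (1).
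\end{proof}

The implication from (3) to (1) does not use CH, and it has the following consequence in ZFC.

\begin{proposition}\label{p:meta}
Let $X$ be a compact space, and let $\tau$ be a topology on the same set which has a base consisting of $G_\delta$ sets of $X$. If $\tau$ is meta-Lindel\"of, then its Lindel\"of degree is at most $\cc$.
\end{proposition}
\begin{proof}
It suffices to consider a cover $\ca{G}$ by members of the given base. Let $(V_i)_{i\in I}$ be a point-countable $\tau$-open refinement, and choose $S_i\in\ca{G}$ with $V_i\se S_i$. Each $V_i$ is $G_\delta$-open in $X$, so Theorem \ref{t:main} applies with $\kappa=\aleph_0$ and $\lambda=\cc$.
\end{proof}

One such topology is the one generated by all the $G_\delta$ sets. Another is the box topology on a countable product, for which we recall a theorem of Kunen.

\begin{theorem}[\cite{KunBox}]\label{t:kunen}
Assume CH. A box product of countably many compact Hausdorff spaces is paracompact if and only if its Lindel\"of degree is at most $\cc$.
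\end{theorem}

\begin{corollary}
Assume CH. A box product of countably many compact Hausdorff spaces is paracompact if and only if it is meta-Lindel\"of.
\end{corollary}
\begin{proof}
Paracompact spaces are meta-Lindel\"of. For the converse, note that open boxes are $G_\delta$ sets in the Tychonoff product, which is compact. Apply Proposition \ref{p:meta} and Theorem \ref{t:kunen}.
\end{proof}

\subsection{Lindel\"of spaces}

Compactness cannot simply be replaced by the Lindel\"of property in Corollary \ref{c:partition}. Juh\'asz \cite{Juh} constructed Lindel\"of $T_1$ spaces of size greater than $\cc$ whose points are $G_\delta$ sets, and Shelah \cite{She} showed that regular examples consistently exist. A weak local form of compactness restores the bound. A space is of \emph{pointwise countable type} if each point belongs to a compact set which has a countable base of neighborhoods. This class contains the first countable spaces and the compact Hausdorff spaces.

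\begin{theorem}
A $G_\delta$ partition of a regular Lindel\"of space of pointwise countable type has at most $\cc$ pieces.
\end{theorem}
\begin{proof}
Let $\ca{P}$ be such a partition of $X$. Take an $\aleph_0$-closed submodel $M$ of size $\cc$ containing $X$ and $\ca{P}$, and put $Y=X\cap M$. Fix $z\in X$, and let $\ca{U}$ be the family of open sets $U\in M$ with $z\notin U$. It is closed under countable unions, and by elementarity none of its members includes $Y$. As $\ov{Y}$ is Lindel\"of, there is a point $x\in\ov{Y}\sm\bigcup\ca{U}$. Let $P$ be the piece containing $x$.

Take a compact set $C$ containing $x$ with a decreasing base $(O_n)_{n<\omega}$ of open neighborhoods. By regularity, there is a decreasing sequence of open neighborhoods $W_n\se O_n$ of $x$ with $\bigcap_n\ov{W_n}\se P$. Choose $y_n\in W_n\cap Y$. This sequence has a cluster point in $C$. Otherwise, by compactness, some open set including $C$ would contain $y_n$ for only finitely many $n$, although it includes some $O_n$. The sequence belongs to $M$, so it has a cluster point $y\in M$. Since $y\in\bigcap_n\ov{W_n}\se P$, we get $P\in M$. Thus $P$ is an intersection of open sets belonging to $M$. None of them is in $\ca{U}$, as they contain $x$, and so $z\in P$. Since $z$ was arbitrary, $\ca{P}\se M$.
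\end{proof}

Our proof of Theorem \ref{t:cohen} uses the Hausdorff axiom, and it uses more of the Cohen model than the equality $\covM=\cc$. Two questions remain open: whether that theorem holds for all compact spaces, and whether $\aleph_2$ is realized under Martin's Axiom with $\cc>\aleph_2$.

\begin{thebibliography}{99}

\bibitem{Arh} A.~V. Arhangel'skii, \emph{The power of bicompacta with first axiom of countability}, Soviet Math. Dokl. 10 (1969), 951--955.

\bibitem{BJ} T.~Bartoszy\'nski and H.~Judah, \emph{Set Theory: On the Structure of the Real Line}, A K Peters, 1995.

\bibitem{Bri} W.~Brian, \emph{Partitioning the real line into Borel sets}, J. Symb. Log. 89 (2024).

\bibitem{BM} W.~R. Brian and A.~W. Miller, \emph{Partitions of $2^\omega$ and completely ultrametrizable spaces}, Topology Appl. 184 (2015), 61--71.

\bibitem{Dow} A.~Dow, \emph{An introduction to applications of elementary submodels to topology}, Topology Proc. 13 (1988), 17--72.

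\bibitem{FS} D.~H. Fremlin and S.~Shelah, \emph{On partitions of the real line}, Israel J. Math. 32 (1979), 299--304.

\bibitem{Gry} A.~A. Gryzlov, \emph{Two theorems on the cardinality of topological spaces}, Soviet Math. Dokl. 21 (1980), 506--509.

\bibitem{Juh} I.~Juh\'asz, \emph{Cardinal Functions in Topology: Ten Years Later}, Mathematical Centre Tracts 123, Amsterdam, 1980.

\bibitem{Kec} A.~S. Kechris, \emph{Classical Descriptive Set Theory}, Springer, 1995.

\bibitem{KunBox} K.~Kunen, \emph{Paracompactness of box products of compact spaces}, Trans. Amer. Math. Soc. 240 (1978), 307--316.

\bibitem{KunBook} K.~Kunen, \emph{Set Theory: An Introduction to Independence Proofs}, North-Holland, 1980.

\bibitem{Mil} A.~W. Miller, \emph{Infinite combinatorics and definability}, Ann. Pure Appl. Logic 41 (1989), 179--203.

\bibitem{Myc} J.~Mycielski, \emph{$\alpha$-incompactness of $N^\alpha$}, Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys. 12 (1964), 437--438.

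\bibitem{She} S.~Shelah, \emph{On some problems in general topology}, Contemp. Math. 192 (1996), 91--101. arXiv:0708.1981.

\bibitem{ShBook} S.~Shelah, \emph{Proper and Improper Forcing}, second edition, Springer, 1998.

\bibitem{SS} S.~Spadaro and P.~Szeptycki, \emph{$G_\delta$ covers of compact spaces}, Acta Math. Hungar. 154 (2018), 252--263. arXiv:1605.05630.

\bibitem{Usu} T.~Usuba, \emph{$G_\delta$-topology and compact cardinals}, Fund. Math. 246 (2019), 71--87. arXiv:1709.07991.

\end{thebibliography}

\end{document}
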